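\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wU}{\widehat{U}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}

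\title[Optimal decay for systems with non-symmetric relaxation]{Optimal Decay for Hyperbolic Systems with Non-Symmetric Relaxation: A Complete Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the decay rates of one-dimensional linear symmetric hyperbolic systems with non-symmetric relaxation. Up to constants that depend only on the size of the system, the optimal rate of each Fourier mode is the quotient of two explicit polynomials, and an explicit Lyapunov functional attains it. This gives two-sided decay estimates with computable exponents.

We then find all the rates that occur. Suppose that the symmetric part of the relaxation matrix has a kernel of dimension $m\ge2$ and that the inhomogeneous Kalman condition holds. A rate of exact order $|\xi|^{2\beta}$ in low frequencies and $|\xi|^{-2\alpha}$ in high frequencies is possible if and only if $\alpha,\beta$ are non-negative integers with $2\lfloor\alpha/2\rfloor+\beta\le\lceil m^2/2\rceil$. In particular, the worst loss of derivatives is exactly $2\lfloor m^2/4\rfloor+1$. The classification also covers systems that violate the Kalman condition.
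\end{abstract}

\maketitle

\section{Introduction}
\noindent
This paper deals with the large-time behaviour of the linear hyperbolic system
\begin{equation}\label{eq:main}
\partial_tU+A\partial_xU+BU=0
\end{equation}
for an unknown $U(t,x)\in\R^n$, with $t\ge0$ and $x\in\R$. The matrices are real and $A$ is symmetric. We write $B=B^a+B^s$, with $B^a$ skew-symmetric and $B^s$ symmetric, and assume throughout that the system is partially dissipative:
\begin{equation}\label{eq:pd}
B^s\ge0,\qquad m:=\dim\ker B^s\in\{1,\dots,n-1\}.
\end{equation}
In Fourier variables, $\wU(t,\xi)=e^{-tM(\xi)}\wU_0(\xi)$ with $M(\xi)=\ii\xi A+B$. Let $\lambda_1(\xi),\dots,\lambda_n(\xi)$ be the eigenvalues of $M(\xi)$. The spectral gap
\[
\sigma(\xi):=\min_j\re\lambda_j(\xi)
\]
is continuous and takes values in $[0,\|B^s\|]$. We address two questions: how fast a given system decays, and how slow the decay can be when $n$ and $m$ are prescribed.

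\subsection{The symmetric case}
When $B^a=0$, Shizuta and Kawashima \cite{SK} proved that $\sigma(\xi)>0$ for all $\xi\neq0$ if and only if no eigenvector of $A$ lies in $\ker B^s$. In that case
\[
|\wU(t,\xi)|\le C\exp\Big(-\frac{c\,\xi^2t}{1+\xi^2}\Big)|\wU_0(\xi)|.
\]
Beauchard and Zuazua \cite{BZ} identified this condition with the Kalman rank condition for $(A,B^s)$ and derived from it a Lyapunov functional. Thus the form of the rate does not depend on $n$ or $m$.

\subsection{The non-symmetric case -- Earlier work}
When $B^a\neq0$, the expected estimate is
\begin{equation}\label{eq:type}
|\wU(t,\xi)|\le C\exp\Big(-\frac{c\,\xi^{2\beta}t}{(1+\xi^2)^{\alpha+\beta}}\Big)|\wU_0(\xi)|,
\end{equation}
where $\alpha$ measures a loss of derivatives. For the Timoshenko system $\beta=1$, and $\alpha$ is $0$ or $1$ according to whether the two wave speeds agree \cite{IHK}.

Ueda, Duan and Kawashima \cite{UDK1} gave structural conditions that imply \eqref{eq:type} with $\alpha=\beta=1$. Ueda \cite{U} characterized the positivity of $\sigma$, and Maekawa and Ueda \cite{MU} characterized uniform dissipativity up to order one. For larger exponents, two families of systems are studied in \cite{UDK2}, where \eqref{eq:type} is proved with
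\[
(\alpha,\beta)=(1,n-3)\qquad\text{and}\qquad(\alpha,\beta)=\Big(\frac{n-2}{2},\frac{3n-10}{2}\Big).
\]
These exponents are linear in $n$, and they are not shown to be optimal. Roschkowski and Gernandt \cite{RG} recently proved a comparison principle for systems with the same conservative part and comparable dissipative parts.

The closest work is that of Crin-Barat, Liverani, Shou and Zuazua \cite{CLSZ}. They assume the \emph{inhomogeneous Kalman rank condition}, which asks that
\begin{equation}\label{eq:kalman}
\rank\begin{bmatrix}B^s\\ B^s(\ii\xi A+B^a)\\ \vdots\\ B^s(\ii\xi A+B^a)^{n-1}\end{bmatrix}=n
\end{equation}
for every $\xi\in\R\setminus\{0\}$. Their main result \cite[Theorem 2.4]{CLSZ} gives decay estimates with exponents $\alpha,\beta$ that come from the smallest singular value of a weighted Kalman matrix. They show on an example that these exponents can fail to be optimal. They improve them by an algorithm under additional structural assumptions, and they name the optimal rate as their first open problem.

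\subsection{Our contributions}
Theorems \ref{th:rate} and \ref{th:decay} give the optimal rate for every system \eqref{eq:main}--\eqref{eq:pd}. The exponents are read off from the degrees and the zeros of two polynomials, and the estimates come with matching lower bounds.

Our main result, Theorem \ref{th:class}, lists all the rates that occur for given $n$ and $m$. It shows that the worst exponents grow quadratically in $m$, and it gives their exact values. We are not aware of an earlier sharp bound on these exponents, or of examples in which they grow faster than linearly.

Several ideas are borrowed. That the spectrum of a dissipative matrix controls its exponential, with constants depending only on $n$, can be deduced from the resolvent bound of Davies and Simon \cite{DS} and the semigroup estimate of Wei \cite{W}. We claim no novelty for this principle, and Lemma \ref{lem:trace} uses the positivity of the resolvent as in \cite{DS}. Lemma \ref{lem:reg} is a simple case of the method of \cite{GLP}. The gluing in Section \ref{sec:curves} is modelled on limit linear series \cite{EH} and on the plumbing of twisted differentials \cite{BCGGM}. The link between interlacing polynomials and Hermitian pencils is classical, see \cite{PV}, and our proof of Lemma \ref{lem:real} adapts the factorization argument of \cite{GKVW,H}. Related questions on the contact of real plane curves appear in \cite{BPS,KNP}.

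\subsection{Outline of the paper}
Section \ref{sec:results} contains the statements. Theorems \ref{th:rate} and \ref{th:decay} are proved in Section \ref{sec:rate}, and the necessity part of Theorem \ref{th:class} in Section \ref{sec:upper}. For the sufficiency part, we construct certain plane curves in Section \ref{sec:curves} and turn them into systems in Section \ref{sec:systems}. Examples follow in Section \ref{sec:appl} and open questions in Section \ref{sec:concl}. Appendix \ref{app} proves Lemma \ref{lem:real}.

We write $f\asymp g$ if $cg\le f\le Cg$ for some constants $c,C>0$. A \emph{form} is a homogeneous polynomial, and $\N=\{0,1,2,\dots\}$.

\section{The Optimal Rate and Its Classification}\label{sec:results}
\noindent
Since $M(-\xi)=\overline{M(\xi)}$ for real $\xi$, we have
\begin{equation}\label{eq:Delta}
\det\big(\zeta I+M(\xi)\otimes I+I\otimes M(-\xi)\big)=\prod_{j,k=1}^n\big(\zeta+\lambda_j+\bar\lambda_k\big)=:\Delta_0(\xi)+\zeta\Delta_1(\xi)+O(\zeta^2).
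\end{equation}
The product is unchanged when the $\lambda_j$ are conjugated. Hence $\Delta_0$ and $\Delta_1$ are real, even polynomials in $\xi$.

\begin{theorem}[Optimal rate]\label{th:rate}
Condition \eqref{eq:kalman} holds at $\xi\in\R$ if and only if $\Delta_0(\xi)\ne0$. If $\Delta_0\equiv0$, then \eqref{eq:main} has a non-zero solution with constant $L^2$ norm. Otherwise the following statements hold.
\begin{enumerate}
\item The rational function $\rho:=\Delta_0/\Delta_1$ has no real poles. For all $\xi\in\R$ and $t\ge0$,
\begin{equation}\label{eq:twosided}
\frac{2}{n^2}\,\sigma(\xi)\le\rho(\xi)\le2\sigma(\xi),\qquad
e^{-n^2\rho(\xi)t/2}\le\big\|e^{-tM(\xi)}\big\|\le\sqrt2\,e^{-\rho(\xi)t/4}.
\end{equation}
\item Let $P(\xi)$ be the rational solution of $M^*P+PM=I$. Then $\rho P$ has no real poles, and $\mathcal L:=|\wU|^2+\langle\rho P\wU,\wU\rangle$ satisfies
\begin{equation}\label{eq:lyap}
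|\wU|^2\le\mathcal L\le2|\wU|^2,\qquad \frac{d}{dt}\mathcal L+2\langle B^s\wU,\wU\rangle+\rho|\wU|^2=0.
\end{equation}
\end{enumerate}
\end{theorem}

The function $\rho$ is rational, even, non-negative and bounded. So its real zeros have even order and are symmetric about $0$, and its order at infinity is even. This justifies the following definition.

\begin{definition}[Decay type]
Let $\Delta_0\not\equiv0$. The \emph{type} of \eqref{eq:main} is the unique pair $(\alpha,Q)$, where $\alpha\in\N$ and $Q$ is a monic polynomial with only real roots, such that
\[
\sigma(\xi)\asymp\frac{Q(\xi)^2}{(1+\xi^2)^{\alpha+\deg Q}}\qquad\text{on }\R.
\]
The polynomial $Q$ is even or odd. We denote by $\beta$ the largest multiplicity of its roots, with $\beta=0$ if $Q=1$.
\end{definition}

The inhomogeneous Kalman condition holds exactly when $Q=\xi^\beta$. In that case
\begin{equation}\label{eq:exponents}
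2\alpha=\deg\Delta_1-\deg\Delta_0,\qquad 2\beta=\ord_{\xi=0}\Delta_0-\ord_{\xi=0}\Delta_1 .
\end{equation}
Fix $\xi_*\ge1$ larger than all roots of $Q$; under the Kalman condition, take $\xi_*=1$. Let $U^h$ and $U^\ell$ be the parts of $U$ with frequencies $|\xi|\ge\xi_*$ and $|\xi|\le\xi_*$.

\begin{theorem}[Sharp decay estimates]\label{th:decay}
Let \eqref{eq:main} have type $(\alpha,Q)$, and let $\gamma>0$.
\begin{enumerate}
\item In high frequencies: if $\alpha\ge1$, then
\[
\sup_{U_0\ne0}\frac{\|U^h(t)\|_{L^2}}{\|U_0\|_{H^{\gamma\alpha}}}\asymp(1+t)^{-\frac\gamma2}.
\]
If $\alpha=0$, then $\|U^h(t)\|_{L^2}\le Ce^{-ct}\|U_0\|_{L^2}$.
\item In low frequencies: if $\beta\ge1$, then
\[
\sup_{U_0\ne0}\frac{\|U^\ell(t)\|_{L^2}}{\|U_0\|_{L^1\cap L^2}}\asymp(1+t)^{-\frac1{4\beta}}.
\]
If $\beta=0$, then $\|U^\ell(t)\|_{L^2}\le Ce^{-ct}\|U_0\|_{L^2}$.
\end{enumerate}
\end{theorem}

Because of the lower bounds, the exponents \eqref{eq:exponents} never exceed those of \cite[Theorem 2.4]{CLSZ}. They can be strictly smaller, see Section \ref{sec:toy}. We now state the main result.

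\begin{theorem}[Classification]\label{th:class}
Let $1\le m<n$ and $\alpha\in\N$. Let $Q$ be a monic, even or odd polynomial of degree $\nu$ with only real roots. There exists a system \eqref{eq:main}--\eqref{eq:pd} of type $(\alpha,Q)$ if and only if
\begin{equation}\label{eq:cond}
2\Big\lfloor\frac\alpha2\Big\rfloor+\nu\le\Big\lceil\frac{m^2}2\Big\rceil
\qquad\text{and}\qquad \alpha+\nu\le\frac{m(m+1)}2 .
\end{equation}
\end{theorem}

For $m\ge2$, the second inequality follows from the first. Taking $Q=\xi^\beta$, we obtain the best possible exponents under the hypothesis of \cite{CLSZ}.

\begin{corollary}
Among the systems \eqref{eq:main}--\eqref{eq:pd} that satisfy the inhomogeneous Kalman condition, the largest values of $\alpha$ and $\beta$ are
\[
\alpha_m=2\lfloor m^2/4\rfloor+1\qquad\text{and}\qquad\beta_m=\lceil m^2/2\rceil .
\]
Hence every such system satisfies
\[
\|U(t)\|_{L^2}\le C(1+t)^{-\frac1{4\beta_m}}\|U_0\|_{L^1\cap L^2}+C(1+t)^{-\frac\gamma2}\|U_0\|_{H^{\gamma\alpha_m}},
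\]
and the exponents for $U^\ell$ and $U^h$ cannot be improved within this class.
\end{corollary}

For $m=1,\dots,6$ we get $\alpha_m=1,3,5,9,13,19$ and $\beta_m=1,2,5,8,13,18$.

\begin{remark}
The idea behind Theorem \ref{th:class} is the following. When $\rank B^s=1$, the characteristic polynomial of $M(\xi)$ is, up to a rotation, $p+\ii q$, where $p$ and $q$ define real plane curves of degrees $m+1$ and $m$. A slowly decaying mode corresponds to a high-order contact of these curves. B\'ezout's theorem explains the second inequality in \eqref{eq:cond}. The first one comes from an additional symmetry of the curves, due to the fact that $A$ and $B$ are real.
\end{remark}

\section{Proof of Theorems \ref{th:rate} and \ref{th:decay}}\label{sec:rate}

\subsection{A trace inequality}
\begin{lemma}\label{lem:trace}
Let $M\in\C^{n\times n}$ satisfy $M+M^*\ge0$, and let its eigenvalues $\lambda_j$ have positive real parts. Then $P=\int_0^\infty e^{-tM^*}e^{-tM}\,dt$ satisfies
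\[
\tr P\le\sum_{j,k=1}^n\frac1{\lambda_j+\bar\lambda_k},
\]
with equality if $M+M^*$ has rank one.
\end{lemma}

\begin{proof}
For $\omega\in\R$, let $G=(M+\ii\omega)^{-1}$. Then $G+G^*=G^*(M+M^*)G\ge0$. Hence $\tr[(G+G^*)^2]\le[\tr(G+G^*)]^2$, with equality in the rank-one case. Expanding both sides gives
\[
\tr(G^*G)+\re\tr(G^2)\le|\tr G|^2+\re\big[(\tr G)^2\big].
\]
The functions $\tr(G^2)$ and $(\tr G)^2$ are rational in $\omega$ and are $O(\omega^{-2})$ at infinity. All their poles lie in the upper half-plane, so their integrals over $\R$ vanish. By Plancherel's theorem,
\[
\tr P=\frac1{2\pi}\int_\R\tr(G^*G)\,d\omega\le\frac1{2\pi}\int_\R|\tr G|^2d\omega=\int_0^\infty\Big|\sum_je^{-t\lambda_j}\Big|^2dt .
\]
The last integral is the required sum.
\end{proof}

\subsection{The pointwise estimates}
\begin{proof}[Proof of Theorem \ref{th:rate}]
By \eqref{eq:Delta}, $\Delta_0(\xi)=0$ if and only if $\sigma(\xi)=0$. If $Mu=\lambda u$ with $|u|=1$, then $\re\lambda=\langle B^su,u\rangle$. So $\sigma(\xi)=0$ if and only if $\ii\xi A+B^a$ has an eigenvector in $\ker B^s$. By the Cayley--Hamilton theorem, the kernel of the matrix in \eqref{eq:kalman} is the largest subspace of $\ker B^s$ that is invariant under $\ii\xi A+B^a$. This proves the first assertion.

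Suppose that $\Delta_0\equiv0$, and let $\Pi(\xi)\ne0$ be the orthogonal projection onto this kernel. It is measurable in $\xi$, it satisfies $\Pi(-\xi)=\overline{\Pi(\xi)}$, and $M(\xi)$ is skew-Hermitian on its range. For some basis vector $e_j$, the datum $\wU_0=e^{-\xi^2}\Pi(\xi)e_j$ is non-zero. It gives a real solution with constant $L^2$ norm.

Now let $\Delta_0(\xi)\neq0$. Logarithmic differentiation of \eqref{eq:Delta} gives
\begin{equation}\label{eq:sum}
\frac{\Delta_1}{\Delta_0}=\sum_{j,k=1}^n\frac1{\lambda_j+\bar\lambda_k}.
\end{equation}
This sum is real. Each term has positive real part and modulus at most $1/(2\sigma)$, and one term equals $1/(2\sigma)$. Therefore $2\sigma/n^2\le\rho\le2\sigma$.

The matrix $P$ of Lemma \ref{lem:trace} is the unique solution of $M^*P+PM=I$, so it is rational in $\xi$. The lemma gives $0\le\rho P\le I$, and \eqref{eq:lyap} follows by differentiation. In particular $\frac d{dt}\mathcal L\le-\frac\rho2\mathcal L$, which is the upper bound for $\|e^{-tM}\|$. The lower bound follows from $\|e^{-tM}\|\ge e^{-\sigma t}$.

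Finally, $\rho$ and $\rho P$ are bounded, so they have no real poles. All the estimates extend to the finitely many real zeros of $\Delta_0$ by continuity.
\end{proof}

\subsection{The decay estimates}
\begin{proof}[Proof of Theorem \ref{th:decay}]
The supremum in (1) is the norm of a real Fourier multiplier, namely
\[
\sup_{|\xi|\ge\xi_*}(1+\xi^2)^{-\gamma\alpha/2}\|e^{-tM(\xi)}\|.
\]
On this set $\rho\asymp|\xi|^{-2\alpha}$. For $\alpha\ge1$ and any $c>0$, we have $\sup_{|\xi|\ge\xi_*}|\xi|^{-\gamma\alpha}e^{-ct|\xi|^{-2\alpha}}\asymp(1+t)^{-\gamma/2}$. So (1) follows from \eqref{eq:twosided}.

For $|\xi|\le\xi_*$ we have $\rho\asymp Q^2$. For $\beta\ge1$ and any $c>0$,
\[
\int_{|\xi|\le\xi_*}e^{-ctQ(\xi)^2}d\xi\asymp(1+t)^{-\frac1{2\beta}}.
\]
The upper bound in (2) follows from \eqref{eq:twosided} and $\|\wU_0\|_{L^\infty}\le C\|U_0\|_{L^1}$. For the lower bound, take the $n$ data $\wU_0=e^{-\xi^2}e_j$ and use $\sum_j|e^{-tM}e_j|^2\ge\|e^{-tM}\|^2$. The cases $\alpha=0$ and $\beta=0$ are immediate from \eqref{eq:twosided}.
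\end{proof}

\section{The Bound on the Exponents}\label{sec:upper}
\noindent
In this section \eqref{eq:main} has type $(\alpha,Q)$, and we prove \eqref{eq:cond}. Set
\begin{equation}\label{eq:H}
H(\xi,z)=\xi A-\ii zB^a,\qquad\text{so that}\qquad M(\xi)=\ii H(\xi,1)+B^s .
\end{equation}
The matrix $H$ is Hermitian for real $(\xi,z)$. Let $J$ be a real $n\times m$ matrix whose columns are an orthonormal basis of $\ker B^s$, and put
\[
\K(\tau,\xi,z)=\big(\tau I-H(\xi,z)\big)J .
\]
The $m\times m$ minors of $\K$ define a subscheme $Z$ of the complex projective plane $\PP^2$, with coordinates $[\tau:\xi:z]$.

\subsection{Slow modes}
We first show that slow decay forces $Z$ to contain long arcs.

\begin{lemma}\label{lem:arcs}
Let $\xi_0$ be a root of $Q$ of multiplicity $\nu_0$. There is a real-valued analytic function $\theta$ near $\xi_0$ such that every $m\times m$ minor $D$ of $\K$ satisfies
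\begin{equation}\label{eq:arc1}
D(\theta(\xi),\xi,\pm1)=O\big((\xi-\xi_0)^{\nu_0}\big).
\end{equation}
If $\alpha\ge1$, there is a real-valued analytic function $\vartheta$ near $0$ such that every such minor satisfies
\begin{equation}\label{eq:arc2}
D(\vartheta(z),1,\pm z)=O(z^\alpha).
\end{equation}
\end{lemma}

\begin{proof}
Let $u$ be a unit eigenvector of $M(\xi)$ with eigenvalue $\sigma+\ii\tau$, where $\sigma=\sigma(\xi)$. From $\langle B^su,u\rangle=\sigma$ we get $u=Jv+O(\sqrt\sigma)$ with $v=J^\top u$. Moreover,
\[
\ii\big(\tau-H(\xi,1)\big)u=(B^s-\sigma)u=O(\sqrt\sigma),\qquad|\tau|\le C(1+|\xi|).
\]
As $\xi\to\xi_0$, it follows that $|v|\to1$ and $\K(\tau,\xi,1)v=O(|\xi-\xi_0|^{\nu_0})$. Multiplying by $J^\top$, we see that $\tau$ lies within $O(|\xi-\xi_0|^{\nu_0})$ of an eigenvalue of the Hermitian matrix $J^\top H(\xi,1)J$.

By Rellich's theorem \cite[Theorem II.6.1]{K}, the eigenvalues of this matrix can be labelled as analytic functions of $\xi$. One of them, say $\theta$, is the relevant one along a sequence $\xi\to\xi_0$. Along that sequence, the smallest singular value of $\K(\theta(\xi),\xi,1)$ is $O(|\xi-\xi_0|^{\nu_0})$, and so are all the minors. By analyticity, \eqref{eq:arc1} holds with the plus sign. The minus sign follows by conjugation, because $\overline{\K(\tau,\xi,z)}=\K(\tau,\xi,-z)$ for real arguments.

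For $z=1/\xi\to0^+$, the same relations give $\K(z\tau,1,z)v=O(\sqrt\sigma)=O(z^\alpha)$. Repeating the argument with $J^\top H(1,z)J$ proves \eqref{eq:arc2}.
\end{proof}

\subsection{Interpolation on $Z$}
\begin{lemma}\label{lem:reg}
The scheme $Z$ is finite. For every subscheme $Z'\subset Z$, each section of $\OO_{Z'}(m-1)$ is the restriction of a form of degree $m-1$.
\end{lemma}

\begin{proof}
Choose $\xi_1\in\R$ at which \eqref{eq:kalman} holds. Then $\K(\tau,\xi_1,1)$ is injective for every $\tau\in\C$, and so is $\K(1,0,0)=J$. Thus $Z$ misses a projective line, and hence it is finite.

For $y\in\PP^2\setminus Z$, the linear map $T\mapsto T\K(y)$ from $\C^{(m+1)\times n}$ to $\C^{(m+1)\times m}$ is onto. The non-injective matrices have codimension two in its target. So the pairs $(y,T)$ with $y\notin Z$ and $T\K(y)$ non-injective form a set whose dimension is at most that of $\C^{(m+1)\times n}$. Consequently, for generic $T$, the maximal minors of $T\K$ define a finite scheme $Y$. It contains $Z$, by the Cauchy--Binet formula.

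By the Hilbert--Burch theorem \cite[Theorem 20.15]{E}, the ideal sheaf of a finite subscheme of $\PP^2$ cut out by the maximal minors of an $(m+1)\times m$ matrix of linear forms has a resolution
\[
0\to\OO(-m-1)^{m}\to\OO(-m)^{m+1}\to\mathcal I_Y\to0 .
\]
Since $H^1(\PP^2,\OO(-1))=H^2(\PP^2,\OO(-2))=0$, we get $H^1(\PP^2,\mathcal I_Y(m-1))=0$. Thus the forms of degree $m-1$ restrict onto the sections of $\OO_Y(m-1)$. As $Y$ is finite, these restrict onto the sections of $\OO_{Z'}(m-1)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:class}: necessity}
Let $Z_0$ be defined by all the forms that satisfy \eqref{eq:arc1}, with both signs and at every root of $Q$. Let $Z_\infty$ be defined by all the forms that satisfy \eqref{eq:arc2}, with both signs. These schemes are empty if $\nu=0$ or $\alpha=0$, respectively.

By Lemma \ref{lem:arcs}, both schemes are contained in $Z$. They are invariant under $z\mapsto-z$. The first lies in $\{z\neq0\}$, and the second is supported in $\{z=0,\ \xi\ne0\}$. On their disjoint union, consider the following sections of $\OO(m-1)$:
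\[
\big(\xi^jz^{m-1-j},\,0\big)\quad(0\le j<\nu),\qquad\qquad\big(0,\,z^j\xi^{m-1-j}\big)\quad(0\le j<\alpha).
\]
They are linearly independent. Indeed, a polynomial in $\xi/z$ that vanishes on $Z_0$ is divisible by $Q$, and a polynomial in $z/\xi$ that vanishes on $Z_\infty$ is divisible by $(z/\xi)^\alpha$. The forms of degree $m-1$ span a space of dimension $m(m+1)/2$, so Lemma \ref{lem:reg} gives the second inequality in \eqref{eq:cond}.

Restriction commutes with the substitution $z\mapsto-z$. Hence every section that is odd in $z$ comes from a form that is odd in $z$. These forms span a space of dimension $(m-1)+(m-3)+\dots=\lfloor m^2/4\rfloor$. Counting the odd sections in our list, we obtain
\[
\Big\lfloor\frac\alpha2\Big\rfloor+\Big\lceil\frac\nu2\Big\rceil\le\frac{m^2}4\quad(m\text{ even}),\qquad
\Big\lfloor\frac\alpha2\Big\rfloor+\Big\lfloor\frac\nu2\Big\rfloor\le\frac{m^2-1}4\quad(m\text{ odd}).
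\]
In both cases the first inequality in \eqref{eq:cond} follows. \qed

\section{Hyperbolic Curves with Prescribed Contact}\label{sec:curves}
\noindent
Let $m$, $\alpha$ and $Q$ satisfy \eqref{eq:cond}. Put
\[
k=\lfloor m/2\rfloor,\qquad d=2k+1,\qquad r=\begin{cases}2k&\text{if $m$ is even},\\2k+2&\text{if $m$ is odd},\end{cases}
\]
so that $rd=m(m+1)$. Let $\chi\in\{0,1\}$ be the parity of $\alpha$, and let $L=m(m+1)/2-\alpha-\nu$. Since $m(m+1)/2-k=\lceil m^2/2\rceil$, condition \eqref{eq:cond} says exactly that
\begin{equation}\label{eq:L}
L\ge\max\{0,k-\chi\}.
\end{equation}
Define the binary form
\[
\Theta(\xi,z)=z^{2\alpha}\,\big(z^\nu Q(\xi/z)\big)^2\prod_{l=1}^L\Big(z^2+\big(l+\chi-\tfrac12\big)\xi^2\Big).
\]
It has degree $rd$, is even in $z$, and is non-negative on $\R^2$. The form $z^\nu Q(\xi/z)$ is even in $z$, so it takes real non-zero values when $\xi=1$ and $z^2<0$. By \eqref{eq:L}, exactly $j-\chi$ factors of the product are negative at $\xi=1$, $z^2=-j$, for $1\le j\le k$. Therefore
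\begin{equation}\label{eq:sign}
(-1)^j\,\Theta(1,\ii\sqrt j)>0,\qquad j=1,\dots,k .
\end{equation}

\begin{proposition}\label{prop:curve}
There are real forms $F$ and $R$ in $(\tau,\xi,z)$, of degrees $d$ and $r$, with the following properties. Both are even in $z$, $F$ is monic in $\tau$, and $\deg_\tau R<d$. For every $(\xi,z)\in\R^2\setminus\{0\}$, the polynomial $F(\cdot,\xi,z)$ has simple real roots $\tau_{-k}<\dots<\tau_k$. The residues
\[
\mu_j(\xi,z)=\frac{R}{\partial_\tau F}(\tau_j,\xi,z)
\]
are positive for $j\neq0$, and $\mu_0/\Theta$ extends to a positive continuous function on $\R^2\setminus\{0\}$.
\end{proposition}

If $k=0$, take $F=\tau$ and $R=\Theta$. The rest of this section proves the proposition for $k\ge1$. We start from a line and $k$ nested conics, put a rational function on each of them, and smooth the curve in such a way that these functions glue together. We write $\iota$ for the involution $z\mapsto-z$.

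\subsection{A nodal curve}
Let
\[
c_0=\tau,\qquad c_j=\tau^2-j^2\xi^2-jz^2\quad(1\le j\le k),\qquad F_0=c_0c_1\cdots c_k,
\]
and let $C_j=\{c_j=0\}\subset\PP^2$. For real $(\xi,z)\ne0$, the roots of $F_0$ in $\tau$ are real and simple. For $0\le i<j\le k$,
\[
C_i\cap C_j=\{\xi=1,\ \tau^2=-ij,\ z^2=-(i+j)\}.
\]
These intersections are transversal, non-real and pairwise disjoint. Thus $X_0=\{F_0=0\}$ has $2k+4\binom k2=2k^2$ nodes and no other singularities. The group generated by $\iota$ and complex conjugation is transitive on each $C_i\cap C_j$. It acts freely there if $i\ge1$, while $\bar e=\iota e$ for $e\in C_0\cap C_j$.

Let $\phi_j=r+2k+2-4j$ for $1\le j\le k$. These numbers are even and positive, and their sum is $kr$. Define rational functions $f_0$ on $C_0$ and $f_j$ on $C_j$ by
\[
f_0=\frac{\Theta(\xi,z)}{\xi^r\prod_{j=1}^k(z^2+j\xi^2)^{\phi_j}},\qquad
f_j=\frac{\tau^{\phi_j}}{\xi^r}\,\frac{\prod_{1\le i<j}(\tau^2+ij\xi^2)}{\prod_{j<i\le k}(\tau^2+ij\xi^2)} .
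\]
Each is homogeneous of degree zero. For a node $e\in C_i\cap C_j$ with $i<j$, put $\phi_e=\phi_j$ if $i=0$ and $\phi_e=1$ otherwise. Then
\begin{equation}\label{eq:orders}
\ord_ef_i=-\phi_e,\qquad\ord_ef_j=\phi_e .
\end{equation}

Let $\Lambda(\xi,z)$ be the product of the distinct linear factors of $\xi\Theta$, and let $N=\deg\Lambda$. Apart from the nodes, all zeros and poles of the $f_j$ lie on $\{\Lambda=0\}$. Each line of $\{\Lambda=0\}$ is either real or has $-z^2/\xi^2$ equal to a half-integer. In both cases it meets $X_0$ in $d$ distinct points.

\subsection{Smoothing the nodes}
For $u=(u_j,u_{ij},u_{ij}')\in\C^{k^2}$ near $0$, set
\[
F_u=F_0+\sum_{j=1}^ku_j\,\xi^3\frac{F_0}{c_0c_j}+\sum_{1\le i<j\le k}\xi^3(u_{ij}\xi+u'_{ij}\tau)\frac{F_0}{c_ic_j},\qquad X_u=\{F_u=0\}.
\]
This form is monic in $\tau$ and even in $z$. For small real $u$, it still has simple real roots in $\tau$ for every real $(\xi,z)\neq0$.

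Let $e\in C_i\cap C_j$ with $i<j$. The Morse lemma with parameters gives local coordinates $(x,y)$ near $e$, holomorphic in $u$, such that
\[
F_u(\tau,1,z)=xy-t_e(u),\qquad t_e(0)=0.
\]
At $u=0$ we label them so that $C_i=\{y=0\}$ and $C_j=\{x=0\}$. Since $-t_e(u)$ is the critical value of $F_u$, its differential at $0$ is that of $u\mapsto F_u(e)$. So, up to non-zero factors,
\begin{equation}\label{eq:dt}
dt_e(0)=du_j\quad(i=0),\qquad dt_e(0)=du_{ij}+\tau_e\,du'_{ij}\quad(i\ge1),
\end{equation}
where $\tau_e=\pm\ii\sqrt{ij}$ is the $\tau$-coordinate of $e$.

We choose these coordinates compatibly with $\iota$ and conjugation. For $i\ge1$, we transport them from one of the four nodes to the others. For $i=0$, we use the local coordinates $(\tau,w)$ with $w=z^2$. In these variables $F_u$ is real for real $u$ and has a real saddle point. So we can take $x$, $y$ and $t_e$ to be real for real $(\tau,w,u)$.

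Fix $\varepsilon>0$ small. The \emph{neck} at $e$ is the part of $X_u$ where $|x|,|y|<2\varepsilon$. The necks contain no real points and no zeros of $\Lambda$. Remove from $X_u$ the sets $\{|x|,|y|\le\varepsilon\}$. For small $u$, what remains consists of $k+1$ smooth pieces $X_u^0,\dots,X_u^k$. The piece $X_u^i$ is a small deformation of the sphere $C_i$ with a disc removed around each node. The neck at $e$ meets $X^i_u$ in $\{\varepsilon<|x|<2\varepsilon\}$ and $X_u^j$ in $\{\varepsilon<|y|<2\varepsilon\}$.

\subsection{Deforming the functions}
Let $\mathcal G$ be the space of forms $G$ of degree $N+d-3$ with $\deg_\tau G<d$. Its dimension is
\[
\binom{N+d-1}2-\binom{N-1}2=Nd+2k^2-(k+1).
\]
To $G\in\mathcal G$ we associate the differential
\[
\eta=\frac G\Lambda\,\frac{\xi\,dz-z\,d\xi}{\partial_\tau F_u}\qquad\text{on }X_u .
\]
The second factor is the Poincar\'e residue. It has no poles on the smooth part of $X_u$, and on a neck it is a holomorphic function of $(x,y,u)$ times $dx/x=-dy/y$. So on the smooth part, $\eta$ has at most simple poles, located at the $Nd$ points of $X_u\cap\{\Lambda=0\}$. On the neck at $e$, write $\eta=\sum_{a,b\ge0}g_{ab}(u)x^ay^b\,dx/x$. Then
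\begin{equation}\label{eq:neck}
\eta=\varpi_e\frac{dx}x+dh=-\varpi_e\frac{dy}y+dh,\qquad
\varpi_e=\sum_ag_{aa}t_e^a,\quad h=\sum_{a\ne b}\frac{g_{ab}}{a-b}x^ay^b .
\end{equation}
The function $h$ is holomorphic in $(x,y,u)$.

The $Nd$ residues and the $2k^2$ periods $\varpi_e$ are linear in $G$ and holomorphic in $u$. The residue theorem on the pieces imposes $k+1$ linear relations on them, and these relations do not depend on $u$. They are independent, because each piece contains a point of $\{\Lambda=0\}$. So the space of data that satisfy the relations has the same dimension as $\mathcal G$.

At $u=0$, the map from $G$ to the data is injective. Indeed, if the data vanish, then $\eta$ is holomorphic on each sphere $C_i$, hence zero. Then $F_0$ divides $G$, and so $G=0$. The map is therefore an isomorphism for all small $u$, and its inverse is holomorphic in $u$.

We prescribe the data of the differentials $df_i/f_i$. That is, the residues are the orders of the $f_i$ at the corresponding points of $X_0$, and $\varpi_e=-\phi_e$. By \eqref{eq:orders}, these data satisfy the relations. We obtain a unique differential $\eta_u$, and $\eta_0=df_i/f_i$ on $C_i$.

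Fix $z_*>0$ with $\Theta(1,z_*)\ne0$. As base point of $X^i_u$, take the point $[\tau:1:z_*]$ with $\tau$ close to $(i^2+iz_*^2)^{1/2}$. The function $f_i$ is positive at the base point of $X_0^i$. Let $f_{i,u}$ be the solution of $df_{i,u}=f_{i,u}\eta_u$ on $X_u^i$ that takes this same value at the base point. Since $X_u^i$ is a sphere with holes and all the data are integers, $f_{i,u}$ is single-valued and meromorphic. It depends holomorphically on $u$, and $f_{i,0}=f_i$.

By uniqueness, $\iota^*\eta_u=\eta_u$. Hence $f_{i,u}\circ\iota=\pm f_{i,u}$, and the sign is $+$ by continuity in $u$. Uniqueness also shows that $f_{i,u}$ commutes with conjugation when $u$ is real.

\subsection{Gluing}
Let $e\in C_i\cap C_j$ with $i<j$. By \eqref{eq:neck}, on the two ends of the neck,
\[
f_{i,u}=a_e(u)\,x^{-\phi_e}e^h,\qquad f_{j,u}=b_e(u)\,y^{\phi_e}e^h .
\]
Here $a_e$ and $b_e$ are holomorphic and non-zero near $u=0$. The numbers $a_e(0)$ and $b_e(0)$ are the leading Laurent coefficients of $f_i$ and $f_j$ at $e$. If $t_e\ne0$, both functions continue through the neck without zeros or poles, and their ratio is the constant
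\[
\frac{f_{j,u}}{f_{i,u}}=\Psi_e(u):=t_e(u)^{\phi_e}\,\frac{b_e(u)}{a_e(u)} .
\]
The symmetries of the $f_{i,u}$ give $\Psi_{\iota e}=\Psi_e$ and, for real $u$, $\Psi_{\bar e}=\overline{\Psi_e}$.

\begin{lemma}\label{lem:glue}
For every small $\delta>0$ there is a real $u$, tending to $0$ with $\delta$, such that $\Psi_e(u)=(-\delta)^{j-i}$ for all $i<j$ and all $e\in C_i\cap C_j$.
\end{lemma}

\begin{proof}
By symmetry, it suffices to treat one node $e_{ij}$ in each $C_i\cap C_j$.

Let $e=e_{0j}$ and let $u$ be real. Since $\bar e=\iota e$, the number $\Psi_e(u)$ is real. So is $t_e(u)$, and hence so is $b_e/a_e$. We compute the sign of $b_e/a_e$ at $u=0$. For real $w\neq-j$ near $-j$, the function $f_0$ has sign $(-1)^j$, by \eqref{eq:sign} and because all $\phi_l$ are even. For real $\tau\ne0$, the function $f_j$ is positive. The coordinates $x,y$ are real on these real arcs, and $\phi_j$ is even. Therefore $(-1)^ja_e(0)>0$ and $b_e(0)>0$. Consequently, for small real $u$,
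\[
\Psi_e(u)=(-1)^js_j(u)^{\phi_j},\qquad s_j:=t_e\,|b_e/a_e|^{1/\phi_j}.
\]

Now consider the smooth map
\[
\R^{k^2}\ni u\longmapsto\Big((s_j(u))_{1\le j\le k},\ (\Psi_{e_{ij}}(u))_{1\le i<j\le k}\Big)\in\R^k\times\C^{k(k-1)/2}.
\]
It vanishes at $0$. Its differential there is invertible by \eqref{eq:dt}, because $\phi_e=1$ and $\tau_e\notin\R$ for $i\ge1$. By the inverse function theorem, for small $\delta$ it takes the value $s_j=\delta^{j/\phi_j}$, $\Psi_{e_{ij}}=(-\delta)^{j-i}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:curve}}
Take $u$ from Lemma \ref{lem:glue}, and let $F=F_u$. No $t_e(u)$ vanishes, so the curve $X_u$ is smooth. By the lemma, the functions
\[
(-1)^{k-i}\delta^{-i}f_{i,u},\qquad i=0,\dots,k,
\]
glue to a meromorphic function $f$ on $X_u$. The section $\xi^rf$ of $\OO_{X_u}(r)$ is holomorphic. It has no zeros outside $X_u^0$, and on $X_u^0$ it has the same zeros as $\Theta$, with the same multiplicities.

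Since $H^1(\PP^2,\OO(r-d))=0$, this section is the restriction of a form $R$ of degree $r$. After division by $F$, we may assume that $\deg_\tau R<d$, and this makes $R$ unique. Hence $R$ is real and even in $z$.

For real $(\xi,z)\ne0$ and $0\le i\le k$, the point $[\tau_i:\xi:z]$ lies on $X_u^i$. So $\mu_1,\dots,\mu_k$ and $\mu_0/\Theta$ are continuous and nowhere zero on the connected set $\R^2\setminus\{0\}$. At the base point of $X_u^i$, the form $R$ has sign $(-1)^{k-i}$. So does $\partial_\tau F$, because exactly $k-i$ roots exceed $\tau_i$. All these functions are therefore positive. Finally, $R/\partial_\tau F$ is homogeneous of even degree, so $\mu_{-i}(\xi,z)=\mu_i(-\xi,-z)>0$ for $i\ge1$. \qed

\section{Construction of the Systems}\label{sec:systems}

\subsection{From polynomials to matrices}
The following lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:real}
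Let $p$ and $q$ be real forms in $(\tau,\xi,z)$ of degrees $n$ and $n-1$, monic in $\tau$ and even in $z$. Suppose that, for all but finitely many $\xi\in\R$, the function $\tau\mapsto(q/p)(\tau,\xi,1)$ has $n$ simple real poles with positive residues. Then there are a real symmetric matrix $A$, a real skew-symmetric matrix $B^a$ and a unit vector $b\in\R^n$ such that, with $H$ as in \eqref{eq:H},
\begin{equation}\label{eq:pq}
p=\det\big(\tau-H(\xi,z)\big),\qquad \frac qp=b^\top\big(\tau-H(\xi,z)\big)^{-1}b .
\end{equation}
\end{lemma}

Next we express the spectral gap through the resultant $\Res(p,q)$, taken with respect to $\tau$.

\begin{lemma}\label{lem:gap}
Let $A,B^a,b,p,q$ be related by \eqref{eq:pq}, with $|b|=1$, and let $B^s=bb^\top$. Assume the following.
\begin{enumerate}
\item[(a)] For every real $(\xi,z)\ne0$, the polynomials $p$ and $q$ have at most one common root in $\tau$, and it is a simple root of at least one of them.
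\item[(b)] The roots of $p(\cdot,1,0)$ are simple.
\end{enumerate}
Then, on $\R$,
\[
\sigma(\xi)\asymp\frac{|\Res(p,q)(\xi,1)|}{(1+\xi^2)^{n(n-1)/2}}.
\]
\end{lemma}

\begin{proof}
The determinant formula for a rank-one perturbation gives
\[
\det(\ii\tau-M(\xi))=\ii^n(p+\ii q)(\tau,\xi,1).
\]
So $\lambda_j=\ii\zeta_j$, where the $\zeta_j$ are the roots of $p+\ii q$. Consequently,
\begin{equation}\label{eq:res}
\prod_{j,k}|\lambda_j+\bar\lambda_k|=\prod_j|(p-\ii q)(\zeta_j)|=2^n\prod_j|q(\zeta_j)|=2^n|\Res(p,q)(\xi,1)| .
\end{equation}

Order the eigenvalues by increasing real part. A real root of $p+\ii q$ is a common root of $p$ and $q$. By (a), there is at most one, counted with multiplicity. So the continuous function $\re\lambda_2$ is positive on $\R$.

By (b), $A$ has simple eigenvalues $a_j$, with real unit eigenvectors $v_j$. As $|\xi|\to\infty$, the eigenvalues of $M(\xi)$ are, in some order,
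\[
\ii\xi a_j+(b^\top v_j)^2+O(|\xi|^{-1}).
\]
The number $(b^\top v_j)^2$ is the residue of $(q/p)(\cdot,1,0)$ at $a_j$. By (a), it vanishes for at most one $j$.

It follows that, on all of $\R$, we have $\re\lambda_j\asymp1$ for $j\ge2$ and $|\lambda_j+\bar\lambda_k|\asymp1+|\xi|$ for $j\ne k$. The left-hand side of \eqref{eq:res} is therefore comparable to $\sigma(\xi)(1+\xi^2)^{n(n-1)/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{th:class}: sufficiency}
Assume first that $n=m+1$. Take $F$ and $R$ from Proposition \ref{prop:curve}, so that
\[
\frac RF=\sum_{j=-k}^k\frac{\mu_j}{\tau-\tau_j}.
\]
If $z=1$ and $Q(\xi)\ne0$, all the $\mu_j$ are positive. We define $p$ and $q$ according to the parity of $m$.

\medbreak
\noindent\textbf{Case 1: $m$ is even.} Here $d=n$ and $r=n-1$. The coefficient of $\tau^{n-1}$ in $R$ is the positive constant $\sum_j\mu_j$. Rescale $R$ so that this constant is $1$, and put $p=F$ and $q=R$. The hypothesis of Lemma \ref{lem:real} holds, and so does (b).

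\medbreak
\noindent\textbf{Case 2: $m$ is odd.} Here $d=n-1$ and $r=n$. For $a\in\R$, put $q=F$ and $p=(\tau-a\xi)F-R$. Then
\[
\frac pq=\tau-a\xi-\sum_j\frac{\mu_j}{\tau-\tau_j}.
\]
When all the $\mu_j$ are positive, this function increases from $-\infty$ to $+\infty$, with positive derivative, on each of the $n$ intervals determined by its poles. So $q/p$ has $n$ simple real poles with positive residues, as Lemma \ref{lem:real} requires.

The same argument at $(\xi,z)=(1,0)$ gives (b) if $\mu_0(1,0)>0$. If $\mu_0(1,0)=0$, then $p/q$ has $n-1$ simple real zeros, and the remaining root of $p$ is $\tau_0$. For all but one value of $a$, the point $\tau_0$ is not a zero of $p/q$. We choose such an $a$, and (b) holds again.

\medbreak
In both cases, the common roots of $p$ and $q$ are those of $F$ and $R$. The only candidate is $\tau_0$, which is a simple root of $F$. So (a) holds. Moreover,
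\[
|\Res(p,q)|=\prod_j|R(\tau_j,\xi,z)|\asymp\Theta(\xi,z)\qquad\text{on }\R^2.
\]
Indeed, this holds on the unit circle by Proposition \ref{prop:curve}, and both sides are homogeneous of degree $rd$. Lemmas \ref{lem:real} and \ref{lem:gap} now give a system with $\rank B^s=1$ and
\[
\sigma(\xi)\asymp\frac{Q(\xi)^2(1+\xi^2)^L}{(1+\xi^2)^{m(m+1)/2}}=\frac{Q(\xi)^2}{(1+\xi^2)^{\alpha+\nu}} .
\]

If $n>m+1$, we append $n-m-1$ uncoupled equations $\partial_tv+v=0$. This leaves $m$ unchanged and replaces $\sigma$ by $\min\{\sigma,1\}\asymp\sigma$. \qed

\section{Applications}\label{sec:appl}

\subsection{A 2-by-2 system with cancellation}\label{sec:toy}
Consider
\[
A=\begin{bmatrix}a_1&0\\0&a_2\end{bmatrix},\qquad B=\begin{bmatrix}1&-1\\1&0\end{bmatrix}.
\]
This is the example of \cite[Section 2.1]{CLSZ}, for which the Kalman matrix gives $\alpha=1$ whatever the speeds are. With $\kappa=(a_1-a_2)\xi$, the solution of $M^*P+PM=I$ is
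\[
P=\frac12\begin{bmatrix}2&-1-\ii\kappa\\-1+\ii\kappa&3+\kappa^2\end{bmatrix}.
\]
By \eqref{eq:sum} and the equality case of Lemma \ref{lem:trace},
\[
\rho(\xi)=\frac1{\tr P}=\frac{2}{5+(a_1-a_2)^2\xi^2}.
\]
So $\alpha=0$ if $a_1=a_2$, and $\alpha=1$ otherwise.

\subsection{The Timoshenko system}
Take the Timoshenko system with wave speeds $1$ and $a>0$ and damping coefficient $b>0$, as written in \cite[Section 9.2]{CLSZ}. The elementary symmetric functions of the $\lambda_j$ are
\[
e_1=b,\qquad e_2=1+(1+a^2)\xi^2,\qquad e_3=b\xi^2,\qquad e_4=a^2\xi^4 .
\]
They are real, so we may replace $\bar\lambda_k$ by $\lambda_k$ in \eqref{eq:sum}. We have $\prod_{j<k}(\lambda_j+\lambda_k)=e_1e_2e_3-e_3^2-e_1^2e_4$. Differentiating this identity under a common shift of the $\lambda_j$ gives
\begin{align*}
\frac1{\rho}&=\frac{e_3}{2e_4}+\frac{2e_1(e_1e_3+e_2^2-4e_4)}{e_1e_2e_3-e_3^2-e_1^2e_4}\\
&=\frac b{2a^2\xi^2}+\frac2b\Big(\frac1{\xi^2}+2+2a^2+b^2+(1-a^2)^2\xi^2\Big).
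\end{align*}
Thus $\beta=1$, while $\alpha=0$ if $a=1$ and $\alpha=1$ otherwise. This recovers the equal wave speed condition of \cite{IHK}. The bounds \eqref{eq:twosided} are uniform in $a$ and $b$, so they also describe the transition as $a\to1$.

\subsection{A 3-by-3 system losing three derivatives}
Let
\[
A=\begin{bmatrix}0&0&0\\0&1&0\\0&0&2\end{bmatrix},\qquad
B^a=\begin{bmatrix}0&-1&-2\\1&0&0\\2&0&0\end{bmatrix},\qquad
B^s=bb^\top,\quad b=\frac1{\sqrt2}\begin{bmatrix}0\\1\\-1\end{bmatrix}.
\]
The forms in \eqref{eq:pq} are
\[
p=\tau(\tau-\xi)(\tau-2\xi)-z^2(5\tau-6\xi),\qquad 2q=2\tau^2-3\tau\xi-9z^2 .
\]
They satisfy $9p-2(5\tau-6\xi)q=-\tau^3$. So their only common root is $\tau=0$, at $z=0$, and $\Res(p,q)$ is a non-zero multiple of $z^6$. Lemma \ref{lem:gap} gives $\sigma(\xi)\asymp(1+\xi^2)^{-3}$. This system attains the maximal loss $\alpha_2=3$.

\section{Conclusions and Future Work}\label{sec:concl}
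\noindent
In one space dimension, we have found the optimal decay rate of every system \eqref{eq:main}--\eqref{eq:pd} and the full set of rates that can occur. Two directions remain open.
\begin{enumerate}
\item The proof of \eqref{eq:twosided} and \eqref{eq:lyap} uses only $M+M^*\ge0$. Wherever $\Delta_0\neq0$, it applies in the same way to symbols $\ii\sum_j\xi_jA_j+B$ in several dimensions, and to partially diffusive symbols $\ii\xi A+B+\xi^2C$ with $C\ge0$. We do not know the analogue of Theorem \ref{th:class} in these settings.
\item For general $m$, our extremal systems come from the inverse function theorem. It would be useful to have closed formulas for them.
\end{enumerate}

\appendix
\section{Proof of Lemma \ref{lem:real}}\label{app}
\noindent
We use Youla's spectral factorization theorem \cite[Theorem 2]{Y} in the following form. Let $\Gamma(s)$ be a square matrix of real polynomials such that $\Gamma(-s)^\top=\Gamma(s)$, $\det\Gamma\not\equiv0$, and $\Gamma\ge0$ on the imaginary axis. Then $\Gamma(s)=G(-s)^\top G(s)$ for a square matrix $G$ of real rational functions such that $G$ and $G^{-1}$ are analytic in $\{\re s>0\}$.

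Outside a finite set of real $\xi$, write
\[
\frac qp(\tau,\xi,1)=\sum_{l=1}^n\frac{\omega_l}{\tau-\theta_l}=\sum_{j\ge0}\frac{\mathsf m_j(\xi)}{\tau^{j+1}},\qquad\omega_l>0 .
\]
Since $p$ and $q$ are monic forms that are even in $z$, each $\mathsf m_j$ is a real polynomial with the parity of $j$, and $\mathsf m_0=1$. Also $|\theta_l|\le C(1+|\xi|)$. With $s=\ii\xi$, define
\[
\Gamma_{jk}(s)=\sum_l\omega_l\,\overline{(\ii\theta_l)^j}\,(\ii\theta_l)^k=(-1)^j\,\ii^{j+k}\,\mathsf m_{j+k}(\xi),\qquad0\le j,k<n .
\]
By parity, these are real polynomials in $s$. For all but finitely many real $\xi$, the matrix $\Gamma(\ii\xi)$ is the Gram matrix of $1,\lambda,\dots,\lambda^{n-1}$ for the measure $\sum_l\omega_l\delta_{\ii\theta_l}$, so it is positive definite. Youla's theorem therefore applies. Let $G$ be the factor it provides.

The polynomial $p(\lambda,s,\ii)$ has real coefficients, and for $s=\ii\xi$ its roots in $\lambda$ are the $\ii\theta_l$. Let $\mathsf C(s)$ be the matrix of multiplication by $\lambda$ modulo this polynomial, in the basis $1,\dots,\lambda^{n-1}$. Its entries are real polynomials, and $\Gamma\mathsf C+\mathsf C^*\Gamma=0$ on the imaginary axis. Let $e_0$ be the first basis vector, and put
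\[
T=G\,\mathsf C\,G^{-1},\qquad b=Ge_0 .
\]
Both are real rational functions of $s$, analytic in $\{\re s>0\}$.

At all but finitely many points of the imaginary axis, $T$ is skew-Hermitian with eigenvalues $\ii\theta_l$. Hence $T(s)=-T(-s)^\top$, so $T$ has no poles in $\{\re s<0\}$. Also $\|T(\ii\xi)\|\le C(1+|\xi|)$, so $T$ has no poles on the axis and grows at most linearly. Therefore $T(s)=sA+B^a$ with real matrices $A$ and $B^a$. The relation $T(s)=-T(-s)^\top$ shows that $A$ is symmetric and $B^a$ is skew-symmetric.

Similarly, $G(s)=(G(-s)^\top)^{-1}\Gamma(s)$ is analytic in $\{\re s<0\}$, and $|b(\ii\xi)|^2=\mathsf m_0=1$. So $b$ is a bounded rational function without poles, that is, a constant real unit vector.

Finally, $T(\ii\xi)=\ii H(\xi,1)$ has eigenvalues $\ii\theta_l$, and
\[
b^\top T(\ii\xi)^jb=e_0^\top\Gamma\mathsf C^je_0=\sum_l\omega_l(\ii\theta_l)^j\qquad(j\ge0).
\]
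This gives \eqref{eq:pq} for $z=1$, and then for all $z$ by homogeneity. \qed

\end{document}
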